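\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cov}{Cov}

\title[Lyapunov spectra of random local systems]
{Lyapunov spectra and Hankel operators: random unitary local systems on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the whole positive Lyapunov spectrum of the Kontsevich--Zorich cocycle twisted by a random unitary local system with many singular points, in the regime where the rank tends to infinity before the time does. The answer is an elementary function, the same for all strata. It refines the local term of the Eskin--Kontsevich--Zorich formula to a spectral density on $[0,1/2]$. When the local monodromies are reflections of order two, the exponents are asymptotically equally spaced.

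For the Lyapunov exponents in the usual sense, where time tends to infinity first, we deduce an explicit asymptotic upper bound for all partial sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sums of Lyapunov exponents over the Teichm\"uller flow are well understood. Eskin, Kontsevich and Zorich \cite{EKZ} write the sum as a local contribution of the singularities plus a Siegel--Veech term. For the principal strata of quadratic differentials, Chen, M\"oller and Sauvaget \cite{CMS} turn it into a ratio of Hodge integrals and find its behavior as the number of singularities grows. The deviations of trajectories, however, are governed by the individual exponents, and these are not determined by the sum.

In this paper we compute the individual exponents asymptotically for a family of twisted cocycles with a growing number of singularities.

\subsection*{The twisted cocycle}
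Let $X$ be a translation surface with set of zeros $\Sigma$ (one marked point in genus one). Rauzy--Veech induction gives nested horizontal segments $I_t$ starting at a zero. We index them by the discrete set of times $t\ge0$ such that $|I_t|=e^{-t}|I_0|$. The surface is a union of $d$ rectangles based on $I_t$, and $I_0$ cuts the $e$-th rectangle into $m_e(t)$ rows. We call $X$ \emph{balanced} if $m_e(t)=e^{t+o(t)}$ for all $e$. Almost every surface in every stratum is balanced \cite{Zor96,MMY}.

Choose $n$ independent uniform points $p_1,\dots,p_n\in X$. Let $\pi$ be the fundamental group of the complement of $\Sigma$ and these points, based on the initial germ of $I_t$. Each time $t$ gives a free basis $a_1,\dots,a_d,\gamma_1,\dots,\gamma_n$ of $\pi$. The loop $a_e$ follows $I_t$, goes up just inside the left side of the $e$-th rectangle, and returns along $I_t$. The loop $\gamma_i$ follows $I_t$, goes up to $p_i$ inside its rectangle, turns clockwise around $p_i$ and comes back.

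Fix $0<\alpha\le 1/2$. Define a random representation $\rho\colon\pi\to U(r)$ by taking the $\rho(a_e)$ Haar distributed and
\[
\rho(\gamma_i)=R_i=1+(z_i-1)v_iv_i^*.
\]
Here $v_i$ is a uniform unit vector in $\CC^r$, $z_i=e^{\pm2\pi\ii\alpha}$ with a fair sign, and all choices are independent. The law of $\rho$ does not depend on $t$. Indeed, two such bases differ by permutations and inversions of the $a_e$, multiplications of an $a_e$ by another generator, and conjugations of a $\gamma_i$ by another generator \cite{JW}, and each of these moves preserves the law.

Let $H$ be the space of $1$-cocycles $u\colon\pi\to\CC^r$ with $u(\gamma_i)\in\CC v_i$ for all $i$. It has dimension $n+dr$, and the parabolic cohomology of $\rho$ is a subquotient that omits $O(r)$ dimensions. The basis at time $t$ defines the norm
\[
\|u\|_t^2=\sum_e|u(a_e)|^2+\sum_i|u(\gamma_i)|^2.
\]
The \emph{twisted Kontsevich--Zorich cocycle} $A_t$ is the identity from $(H,\|\cdot\|_0)$ to $(H,\|\cdot\|_t)$. Write its singular values as $e^{t\lambda_1(t)}\ge e^{t\lambda_2(t)}\ge\cdots$.\subsection*{The spectrum}
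For $0\le s\le1/2$ define $\gamma(s)\in[\alpha,1/2]$ by
\begin{equation}\label{eq:gamma}
\cos\pi\gamma(s)=\cos\pi\alpha\,\cos\pi s .
\end{equation}
Thus $\pi\gamma$ is the hypotenuse of a spherical right triangle with legs $\pi\alpha$ and $\pi s$. Put
\[
F_\alpha(s)=\frac{\gamma(s)\,(1-\gamma(s))-s(1-s)}2,
\]
and $F_\alpha(s)=0$ for $s\ge 1/2$.

\begin{Thm}\label{thm:main}
For every balanced translation surface and every $s\ge0$,
\[
\lim_{t\to\infty}\ \limsup_{r\to\infty,\ n\ge r^2}\ 
\EE\,\Bigl|\frac1n\sum_k(\lambda_k(t)-s)_+-F_\alpha(s)\Bigr|=0 .
\]
\end{Thm}

At $s=0$ the formula gives $\alpha(1-\alpha)/2$. Summing this expression over $\alpha=j/\ell$, $0<j<\ell$, gives $(\ell-1/\ell)/12$, the contribution of a zero of order $\ell-1$ to the formula of \cite{EKZ}. Differentiating in $s$ gives the exponents themselves.

\begin{Cor}\label{cor:individual}
Let $0<x<1/2$. In the iterated limit of Theorem~\ref{thm:main}, the exponent $\lambda_{\lceil xn\rceil}(t)$ converges in probability to the unique $s\in(0,1/2)$ with
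\begin{equation}\label{eq:count}
x=\Bigl(\frac12-s\Bigr)-\Bigl(\frac12-\gamma(s)\Bigr)
\frac{\cos\pi\alpha\,\sin\pi s}{\sin\pi\gamma(s)} .
\end{equation}
In particular, if all local monodromies have order two, then
\[
\lambda_{\lceil xn\rceil}(t)\longrightarrow \tfrac12-x .
\]
\end{Cor}

Now keep $n$ and $r$ fixed, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the Lyapunov exponents of $A_t$ given by the Oseledets theorem.

\begin{Thm}\label{thm:true}
For Masur--Veech almost every $X$ in any stratum and every $s\ge0$,
\[
\limsup_{r\to\infty,\ n\ge r^2}\ \frac1n\,\EE\sum_k(\lambda_k-s)_+\le F_\alpha(s).
\]
In particular, for every $\varepsilon>0$ the expected number of exponents above $1/2+\varepsilon$ is $o(n)$.
\end{Thm}

The results fall short of the classical problem in two respects. We expect equality in Theorem~\ref{thm:true}, but we do not prove that the two limits can be exchanged. Moreover, the proof uses the isotropy of the vectors $v_i$, so it does not determine the exponents of the untwisted cocycle on strata.

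\subsection*{Related works}
Positivity and simplicity of the untwisted spectrum are due to Forni \cite{For02} and Avila--Viana \cite{AV}. Individual exponents are known when the Hodge bundle splits into pieces with one positive exponent each, as in \cite{BM,EKZcyc}. Lower bounds for partial sums are given in \cite{EKMZ}. Strata with many singularities in fixed genus are studied in \cite{Fou,CMS,RZ}. The edge $1/2$ of our spectrum is the value that Zorich \cite{Zor06} predicted for the second exponent of non-hyperelliptic strata in large genus. Cocycles twisted by characters appear in \cite{BS,For22}, and the Teichm\"uller flow on bundles of compact character varieties in \cite{FG}.

Equally spaced exponents are familiar from products of independent isotropic matrices \cite{New} and of free operators \cite{Kar}. Those results do not apply here, since the same local system determines the cocycle at all times. We find independence in space instead, by sweeping each rectangle from left to right. The sweep is a Kalman filter, which we analyze by rank-one updates in the manner of Marchenko--Pastur \cite{MP}. The resulting variational problem was suggested by the treatment of two-dimensional gauge theory in large rank by 't~Hooft \cite{tH} and Bars--Green \cite{BG}. Its convexity is that of the $S$-divergence \cite{Sra}. Its asymptotics use the link between canonical correlations and Hankel operators \cite{JB}, and a trace computation of the type in \cite{Wid66}.

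\subsection*{Organization of the paper}
Section~\ref{sec:matrix} reduces all the results to Theorem~\ref{thm:matrix}, which concerns the transition matrix of one rectangle. Section~\ref{sec:var} expresses the relevant determinant in large rank as the minimum of a functional on positive matrices. Section~\ref{sec:hankel} solves a translation-invariant version of this minimization. Section~\ref{sec:asym} compares the two problems and completes the proof.

\section{The transition matrix of a rectangle}\label{sec:matrix}

In this section we describe the cocycle by an explicit recursion. Unless stated otherwise, $C$ denotes a constant depending at most on $\alpha$ and $s$.

\subsection{Determinant estimates}
Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and set
\[
\Delta(A)=\log\det(1+A^*A)=\log\|\textstyle\bigwedge^\bullet A\|_2^2 .
\]
For Hermitian matrices $0<P\le P'$ and $Q\ge0$ we have
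\begin{equation}\label{eq:submod}
\log\det(P'+Q)-\log\det P'\le\log\det(P+Q)-\log\det P .
\end{equation}
Together with $(A+E)^*(A+E)\le2A^*A+2E^*E$, this gives, for matrices with $n$ columns,
\begin{equation}\label{eq:sum}
\Delta(A+E)\le2\Delta(A)+2\Delta(E),\qquad
|\Delta(A+E)-\Delta(A)|\le n+2\Delta(E).
\end{equation}
We also have
\begin{equation}\label{eq:prod}
\Delta(AB)\le\Delta(A)+\Delta(B),\qquad
\Delta(A)\le\nu\log\bigl(1+\|A\|_2^2/\nu\bigr)\le\|A\|_2^2\ \text{ if }\rk A\le\nu .
\end{equation}

Let $A=(A_{ih})_{1\le h\le i\le n}$ be lower triangular; its entries may be column vectors. A \emph{corner} of $A$ is a submatrix $(A_{ih})_{h\le k<i}$. We denote by $A^{[w]}$ the block diagonal part of $A$ for consecutive blocks of length $w$.

\begin{Lemma}\label{le:cut}
Suppose that $A$ is random, that its corners have rank at most $\nu$, and that $\EE|A_{ih}|^2\le\sigma$ for $h<i$. Then
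\[
\EE\,\Delta(A-A^{[w]})\le C\,\frac{\nu n}{w}\log\Bigl(2+\frac{\sigma w^2}{\nu}\Bigr).
\]
\end{Lemma}

\begin{proof}
Write $E=A-A^{[w]}$ as the sum over $l\ge1$ of $E_l=A^{[2^lw]}-A^{[2^{l-1}w]}$. Then $\rk E_l\le \nu n/(2^{l-1}w)$ and $\EE\|E_l\|_2^2\le\sigma n2^lw$. Since $E^*E\le\sum 2^lE_l^*E_l$, the estimates \eqref{eq:submod}, \eqref{eq:prod} and Jensen's inequality bound $\EE\Delta(E)$ by
\[
\sum_{l\ge1}\frac{\nu n}{2^{l-1}w}\log\Bigl(1+\frac{8^l\sigma w^2}{\nu}\Bigr).\qedhere
\]
\end{proof}

\subsection{The recursion}\label{sec:rec}
Consider a rectangle cut into $m$ rows by horizontal lines $\ell_0,\dots,\ell_m$, with base point at the lower left corner. It contains points $p_1,\dots,p_n$, numbered from left to right, and $p_i$ lies in row $j_i$.

For the loop $\gamma_i$ along the bottom and up to $p_i$, write $u(\gamma_i)=(z_i-1)y_iv_i$. Let $c_i$ be the analogous coordinate for the loop that goes up the left side, along $\ell_{j_i-1}$, and then up to $p_i$. We compute the map $M\colon c\mapsto y$.

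View $u$ as a flat affine bundle, and trivialize it along the bottom and then along vertical lines. Let $\Phi_k\in\CC^r$ be the result of transporting the origin up the left side and along $\ell_k$. It starts at zero. On passing $p_i$ it is unchanged if $k<j_i$, and otherwise it changes by
\begin{equation}\label{eq:Phi}
\Phi_k\longmapsto R_i\Phi_k+(z_i-1)y_iv_i .
\end{equation}
At that moment $c_i=y_i+v_i^*\Phi_{j_i-1}$. Let $f^i_k$ be the value of $\Phi_k-\Phi_{k-1}$ after $p_i$. Then $f^0=0$ and
\begin{equation}\label{eq:rec}
y_i=c_i-v_i^*\sum_{k<j_i}f_k^{i-1},\qquad
f_k^i=\begin{cases}
f_k^{i-1}&k<j_i,\\
R_if_k^{i-1}+(z_i-1)c_iv_i&k=j_i,\\
R_if_k^{i-1}&k>j_i.
\end{cases}
\end{equation}

Both $M$ and $M^{-1}$ are lower triangular and unipotent. By \eqref{eq:Phi} and \eqref{eq:rec} their corners have rank at most $mr$. An off-diagonal entry in row $i$ is the product of $v_i^*$ with an independent vector of length at most $2$, so its second moment is at most $4/r$. Lemma~\ref{le:cut} with $w=mr$, and \eqref{eq:prod} for the diagonal blocks, give
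\begin{equation}\label{eq:crude}
\EE\,\Delta(M^{\pm1})\le Cn\log 2m
\end{equation}
for any positions of the points.

A \emph{band} $S$ is a set of consecutive rows. Put
\[
f_S^i=\sum_{k\in S}f_k^i,\qquad
c_i^S=c_i-v_i^*\sum_{k\in S,\ k<j_i}f_k^{i-1}\quad(j_i\in S).
\]
By \eqref{eq:rec}, the sum $f_S$ evolves like a single row with inputs $c_i^S$. The map $c\mapsto c^S$ is the transition matrix of the rectangle $S$, with $v_i$ replaced by $U_i^{-1}v_i$. Here $U_i$ is the ordered product of those $R_h$, $h<i$, for which $p_h$ lies below $S$. These new vectors are again independent and uniform.

Now take two subdivisions of one rectangle such that each row of either meets at most $K$ rows of the other. Passing through the common refinement, \eqref{eq:prod} and \eqref{eq:crude} show that their transition matrices satisfy
\begin{equation}\label{eq:rows}
\EE\,|\Delta(aM)-\Delta(aM')|\le Cn\log2K\qquad(a>0).
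\end{equation}

Let $M_{m,n}$ be the transition matrix for $m$ rows of equal height, so that the $j_i$ are independent and uniform. The rest of the paper after this section proves the following statement.

\begin{Thm}\label{thm:matrix}
Let $s\ge0$ and $\varepsilon>0$. For every sufficiently large power of two $m$ there is $C_0$ such that, for $r\ge C_0$ and all $n$,
\[
\EE\,\bigl|\Delta(m^{-s}M_{m,n})-2F_\alpha(s)\,n\log m\bigr|\le\varepsilon n\log m+C_0r .
\]
\end{Thm}

\subsection{From rectangles to surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\sum_em_e(t)$. Let $M_e$ be the transition matrix of the $e$-th rectangle over $I_t$, cut into rows by $I_0$. The left end of the lower side of a row can be reached along $I_0$, or along $I_t$ and up the left side.

Consider the cocycles $u$ for which these two paths always transport the origin to the same point, and which vanish on the loops $a_e$ of times $0$ and $t$. They form a subspace of codimension at most $3mr$. On it $A_t$ agrees with $M_1\oplus\dots\oplus M_d\oplus0$. Hence in unitary coordinates
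\[
A_t=(M_1\oplus\dots\oplus M_d\oplus0)+E,\qquad \rk E\le3mr .
\]
Each generator of time $t$ is a word of length $O(mn)$ in those of time $0$, so $\|E\|=O(mn^2)$. For $n\ge r^2$ we obtain
\begin{equation}\label{eq:E}
\Delta(E)\le C_d\min(mr,n)\log(2mn).
\end{equation}
This is $o(n)$ for fixed $t$.

The heights of the rows take at most $d$ values, which do not depend on $t$. By \eqref{eq:rows} we may replace the rows of the $e$-th rectangle by $m_e'$ equal rows, where $m'_e\in[m_e,2m_e)$ is a power of two. The cost is $O_X(n)$. Replacing the factor $e^{-st}$ by $(m'_e)^{-s}$ costs $n\,o(t)$, because $X$ is balanced.

Now apply Theorem~\ref{thm:matrix} to each rectangle, conditionally on the number of points in it. This gives
\begin{equation}\label{eq:DeltaA}
\limsup_{r\to\infty,\ n\ge r^2}\ \EE\,\bigl|n^{-1}\Delta(e^{-st}A_t)-2tF_\alpha(s)\bigr|=o(t).
\end{equation}
Finally, $\Delta(e^{-st}A_t)$ differs from $2t\sum_k(\lambda_k(t)-s)_+$ by at most $(n+dr)\log2$.
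\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:individual}]
The number of $k$ with $\lambda_k(t)>s$ lies between the left and right difference quotients of $-\sum_k(\lambda_k(t)-s)_+$. Divided by $n$, it therefore converges in probability to $-F'_\alpha(s)$, which is the right-hand side of \eqref{eq:count}. On $[0,1/2]$ the function $F_\alpha$ is convex, analytic and not affine. So $-F_\alpha'$ decreases strictly, from $1/2$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Let $t_k$ be the times of Zorich's acceleration of the induction \cite{Zor96}. On each component of a stratum it preserves an ergodic probability measure on zippered rectangles, and its suspension is a finite cover of the Masur--Veech flow. The function $\log m(t_1)$ is integrable, and $t_k/k\to\bar t=\int t_1$.

The law of $(p_1,\dots,p_n,\rho)$ is preserved too. So $A_{t_k}$ is a log-integrable cocycle over a measure-preserving extension. The function $\EE\sum_j(\lambda_j-s)_+$ of $X$ is invariant, hence constant almost everywhere. By \eqref{eq:prod} and Kingman's theorem, for each $k$ it is at most
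\[
\frac1{2k\bar t}\int\EE\,\Delta(e^{-st_k}A_{t_k})\,dX .
\]

The right-hand side of \eqref{eq:E} is $O(n\log2m)$, as one sees by separating the cases $m\le n^{1/4}$ and $m>n^{1/4}$. With \eqref{eq:crude}, the integrand is therefore $O(n\log 2m(t_k))$. By subadditivity, the functions $k^{-1}\log 2m(t_k)$ are uniformly integrable. Divide by $n$, apply the reverse Fatou lemma as $r\to\infty$, and then let $k\to\infty$ using \eqref{eq:DeltaA}. This proves the claim for rational $s$, and hence for all $s$ by monotonicity.
\end{proof}

\section{A variational formula in large rank}\label{sec:var}

In this section the number $m$ of rows is fixed and the $j_i$ are independent and uniform. We allow more general outputs than the $y_i$.

\subsection{The functional}
Let $D=D_{j,z}$ be the diagonal $m\times m$ matrix with entries $1$ for $k<j$ and $z$ for $k\ge j$. Let $\delta_j$ be the $j$-th basis vector. The recursion \eqref{eq:rec} changes only the component $\xi=v_i^*f^{i-1}\in\CC^m$ of $f^{i-1}\in\CC^m\otimes\CC^r$, replacing it by
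\[
\xi'=D\xi+(z-1)c\,\delta_j .
\]

For each $j$ fix a linear form $o_j$ in $c,\xi_1,\dots,\xi_{j-1}$. Let $O$ be the $n\times n$ matrix that sends $(c_i)$ to $(o_{j_i}(c_i,v_i^*f^{i-1}))$. For a positive definite $m\times m$ matrix $B$, define Hermitian forms in $(\xi,c)$ by
\begin{gather*}
q_{j,z}=|o_j|^2+\tfrac1m(|\xi|^2+|\xi'|^2),\\
Q^0_{j,z}(B)=\xi^*B\xi+\xi'^*B\xi'+|c|^2,\qquad Q_{j,z}(B)=Q^0_{j,z}(B)+q_{j,z}.
\end{gather*}
The second term of $q_{j,z}$ serves only to ensure that a minimum exists. Put
\[
\cE(B)=\EE_{j,z}\log\det Q_{j,z}(B)-\log\det 2B .
\]

Write $\kappa=\cos\pi\alpha$. Let $\varrho_1,\varrho_2,\dots$ be the cosines of the principal angles, for the scalar product $B$, between the coordinate subspaces $\{k<j\}$ and $\{k\ge j\}$. Passing from $B$ to $(B+D^*BD)/2$ multiplies the off-diagonal blocks by scalars of modulus $\kappa$. Hence
\begin{equation}\label{eq:J}
J_j(B):=\log\frac{\det(B+D^*BD)}{\det2B}=\sum_l\log\frac{1-\kappa^2\varrho_l^2}{1-\varrho_l^2}\ \ge0 .
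\end{equation}
Eliminating $\xi$ gives
\begin{equation}\label{eq:Q0}
\log\frac{\det Q^0_{j,z}(B)}{\det 2B}
=J_j(B)+\log\Bigl(1+|z-1|^2\,\delta_j^*(B^{-1}+DB^{-1}D^*)^{-1}\delta_j\Bigr).
\end{equation}

A positive matrix is at most twice its block diagonal part for a splitting into two blocks. Denoting compressions by subscripts, we get
\begin{equation}\label{eq:UV}
\tfrac14\,\delta_j^*\bigl((B^{-1})_{\ge j}\bigr)^{-1}\delta_j\ \le\
\delta_j^*(B^{-1}+DB^{-1}D^*)^{-1}\delta_j\ \le\ B_{jj}.
\end{equation}
The product over $j$ of the left-hand sides is $4^{-m}\det B$. Since $Q_{j,z}(B)\ge Q_{j,z}^0(B+\frac1m)$, it follows that
\begin{equation}\label{eq:coercive}
\cE(B)\ge\log\det\bigl(1+\tfrac1mB^{-1}\bigr)+\Bigl(\tfrac1m\log\det(B+\tfrac1m)-C\Bigr)_+ .
\end{equation}
In particular $\cE$ attains its minimum.

\begin{Lemma}\label{le:EL}
Let $B$ minimize $\cE$, and give $(\xi,c)$ the Gaussian density proportional to $\exp(-Q_{j,z}(B))$. Then
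\[
\EE_{j,z}\Cov\xi=\EE_{j,z}\Cov\xi'=(2B)^{-1}.
\]
\end{Lemma}

\begin{proof}
The equation $d\cE=0$ says that the two averages add up to $B^{-1}$. We have $\xi=D_{j,\bar z}\,\xi'+(\bar z-1)c\,\delta_j$, and $\xi_k=\xi'_k$ for $k<j$. So replacing $z$ by $\bar z$ exchanges $\xi$ and $\xi'$. As the law of $z$ is symmetric, the two averages are equal.
\end{proof}

\subsection{The sweep}

\begin{Prop}\label{prop:var}
There are an absolute constant $C$, and a constant $C_0$ depending on $m$, $\alpha$ and the $o_j$, such that for $r\ge C_0$ and all $n$
\[
\EE\,|\Delta(O)-n\min\cE|\le Cn+C_0r .
\]
\end{Prop}

\begin{proof}
Fix a minimizer $B$. We make three modifications, each of which changes $\Delta$ by at most the stated error in $L^1$.

First, we replace the form $|Oc|^2$ by $\sum_iq_{j_i,z_i}$. The added form is $|Ac|^2$ for a matrix $A$ with corners of rank at most $mr$. Its diagonal entries are bounded by $2$, and its other entries have second moments at most $8/(mr)$. Lemma~\ref{le:cut} with $w=mr$, together with \eqref{eq:sum} and \eqref{eq:prod}, gives $\EE\Delta(A)\le Cn$. Now use \eqref{eq:submod}.

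Second, we keep only the diagonal blocks of length $Wr$. Here the integer $W$ is independent of $r$ and so large that the bound in Lemma~\ref{le:cut} is at most $n$. Each full block is a copy of the model, and an incomplete last block contributes $O(r)$. So we may assume $n=Wr$.

Third, regard the $c_i$ as independent standard complex Gaussians. The determinant under study is the inverse of the Gaussian mean of $\exp(-\sum q_{j_i,z_i})$. We now let $f^0$ be an independent Gaussian with covariance $B^{-1}\otimes1$, and consider the Gaussian means
\[
Z_i=\Bigl\langle\exp\Bigl(-\sum_{h\le i}q_{j_h,z_h}-(f^i)^*(B\otimes1)f^i\Bigr)\Bigr\rangle .
\]
Passing to $Z_n$ adds $mr$ columns and $mr$ rows to the matrix, with expected squared Hilbert--Schmidt norm $O(n)$, uniformly in $W$. By \eqref{eq:sum} and \eqref{eq:prod} the cost is $n+O(r\log 2W)$, which is at most $2n$ if $W$ is large.

Since $Z_0=2^{-mr}$ and we may take $W\ge m$, it remains to prove that
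\begin{equation}\label{eq:goal}
-\frac1n\log(Z_n/Z_0)\longrightarrow\cE(B)\quad\text{in $L^1$ as } r\to\infty .
\end{equation}
Below, implicit constants may depend on everything except $r$ and $i$.

Let $\Gamma_i$ be the covariance of $f^i$ for the Gaussian law tilted by the integrand of $Z_i$. Then $0\le\Gamma_i\le B^{-1}\otimes1$. Let $\tr_r$ be the partial trace over $\CC^r$, and put
\[
G_i=r^{-1}\tr_r\Gamma_i,\qquad \hat G_i=v_i^*\Gamma_{i-1}v_i,\qquad G_*=(2B)^{-1}.
\]
We have $G_0=G_*$. The matrix $\hat G_i$ is the covariance of $\xi$ before step $i$, and it is independent of $(j_i,z_i)$. Since $v_i$ is uniform and independent of $\Gamma_{i-1}$,
\begin{equation}\label{eq:conc}
\EE\|\hat G_i-G_{i-1}\|=O(r^{-1/2}).
\end{equation}

Step $i$ tilts the law by $e^{-\chi}$, where $\chi=\xi'^*B\xi'-\xi^*B\xi+q_{j_i,z_i}$ depends only on $(\xi,c_i)$. Suppose that $\hat G_i\ge G_*/2$. The part of $f^{i-1}$ orthogonal to $v_i$ is then $\Lambda\xi$ plus a Gaussian vector independent of $(\xi,c_i)$. The matrix $\Lambda$ is bounded and does not depend on $(j_i,z_i)$. The tilt does not affect the independent vector. Writing $\Cov'$ for covariances after the tilt, we find
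\begin{equation}\label{eq:update}
r(G_i-G_{i-1})=(\Cov'\xi'-\hat G_i)+\tr_r\bigl(\Lambda(\Cov'\xi-\hat G_i)\Lambda^*\bigr).
\end{equation}

If $\hat G_i=G_*$, then the tilted density of $(\xi,c_i)$ is proportional to $\exp(-Q_{j_i,z_i}(B))$. By Lemma~\ref{le:EL}, the average of \eqref{eq:update} over $(j_i,z_i)$ then vanishes, whatever $\Lambda$ is. The tilted covariances are smooth functions of $\hat G_i$, so
\begin{equation}\label{eq:drift}
\|\EE_{j_i,z_i}(G_i-G_{i-1})\|=O\bigl(r^{-1}\|\hat G_i-G_*\|\bigr).
\end{equation}
In all cases $\Gamma_i-\Gamma_{i-1}$ has bounded rank and norm, so $\|G_i-G_{i-1}\|=O(1/r)$. Hence \eqref{eq:drift} holds without the assumption $\hat G_i\ge G_*/2$.

The martingale part of $G_i$ has $L^2$ norm $O(\sqrt n/r)$. Thus \eqref{eq:conc}, \eqref{eq:drift} and Gronwall's inequality give
\[
\EE\|\hat G_i-G_*\|=O(r^{-1/2})\qquad(i\le Wr).
\]

Finally, $-\log(Z_i/Z_{i-1})=\log\det(1+(\hat G_i\oplus1)\chi)$. This is a continuous function of $\hat G_i$ on the compact set $0\le \hat G_i\le B^{-1}$, because $\chi+(B\oplus1)$ is positive definite. Its value at $G_*$ is $\log\det Q_{j_i,z_i}(B)-\log\det2B$. The law of large numbers for the $(j_i,z_i)$ now gives \eqref{eq:goal}.
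\end{proof}

\section{The translation-invariant problem}\label{sec:hankel}

In this section the rows are indexed by $\ZZ$. The function $F_\alpha$ will appear in the form
\[
2F_\alpha(s)=\varphi(\tfrac12-s)\quad(0\le s\le\tfrac12),\qquad
\varphi(\beta)=\beta^2-\frac1{\pi^2}\arcsin^2(\kappa\sin\pi\beta)\ \ge 0.
\]

\subsection{Convexity}
Let $\mathcal B$ be the set of bounded, positive, invertible operators on $\ell^2(\ZZ)$ that commute with some nontrivial shift and whose entries decay exponentially away from the diagonal. Equivalently, they have real-analytic matrix symbols. The set $\mathcal B$ is closed under the geometric mean $\#$.

For $B\in\mathcal B$ and a bounded linear form $o$, the operator $Q(B)=Q^0_{j,z}(B)+|o|^2$ is a trace class perturbation of $2B\oplus1$. We read $\det Q(B)/\det2B$ as a Fredholm determinant. Formulas \eqref{eq:J}--\eqref{eq:UV} remain valid.

\begin{Lemma}\label{le:convex}
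The functions $\log(\det Q(B)/\det2B)$ and $J_j(B)$ are convex for the geometric mean: the value at $B_0\#B_1$ is at most the average of the values at $B_0$ and $B_1$.
\end{Lemma}

\begin{proof}
The geometric mean is superadditive and satisfies $T^*(X\#Y)T\le(T^*XT)\#(T^*YT)$ \cite{Ando}. Hence $Q(B_0\#B_1)\le Q(B_0)\#Q(B_1)$.

Differentiating $GX^{-1}G=Y$, for $G=X\#Y$, gives
\[
2\tr G^{-1}dG=\tr X^{-1}dX+\tr Y^{-1}dY
\]
for trace class variations. Integrate this along the segments from $2B_k\oplus1$ to $Q(B_k)$, for $k=0,1$. The same argument applies to $B+D^*BD$.
\end{proof}

Let $\theta$ be a real-analytic real function on the unit circle, extended harmonically to the disc. Let $\psi$ be its harmonic conjugate with $\psi(0)=0$. Put $J(\theta)=J_0(B)$, where $B$ is the Laurent operator with symbol $e^\theta$. By Lemma~\ref{le:convex}, $J$ is a convex function of $\theta$.

Let $\Pi$ be the Hardy projection, and write $\mathsf H_g=\Pi g(1-\Pi)$. Multiplication by the outer function $e^{(\theta+\ii\psi)/2}$ shows that the $\varrho_l$ in \eqref{eq:J} are the singular values of $\mathsf H=\mathsf H_{e^{\ii\psi}}$. The operator form of the strong Szeg\H o theorem \cite{Wid76} states that
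\[
-\log\det(1-\mathsf H^*\mathsf H)=\|\mathsf H_\psi\|_2^2=\frac1{4\pi}\int_{|\zeta|<1}|\nabla\theta|^2=:E(\theta).
\]
Therefore
\begin{equation}\label{eq:JH}
J(\theta)=\|\mathsf H_\psi\|_2^2+\log\det(1-\kappa^2\mathsf H^*\mathsf H)\ \ge\ (1-\kappa^2)E(\theta).
\end{equation}
In particular, $J$ is invariant under automorphisms of the disc. By \eqref{eq:J} it is also invariant under $\zeta\mapsto\bar\zeta$.

\subsection{A trace formula}
We identify the disc with the strip $|\operatorname{Im}w|<\pi/2$ by $\zeta=\tanh(w/2)$. Call $\theta$ \emph{even} if $\theta(\bar\zeta)=\theta(\zeta)$. In that case $\psi(x\pm\ii\pi/2)=\pm\pi b(x)$ for a function $b$ on $\RR$. Norms of functions are those of $L^2(\RR)$.

\begin{Lemma}\label{le:trace}
For even $\theta$,
\[
\Bigl|J(\theta)-\int_\RR\varphi(b(x))\,dx\Bigr|\le C\|b'\|\,(\|b\|+\|b'\|).
\]
\end{Lemma}

\begin{proof}
Using half-densities, identify $L^2$ of the circle with $L^2(\RR)\otimes\CC^2$. By the Paley--Wiener theorem, $\Pi$ becomes the Fourier multiplier that projects, at frequency $\omega$, onto the vector $(e^{-\pi\omega/2},e^{\pi\omega/2})$. Away from $0$, its convolution kernel is $O(1/|x|)$ and decays exponentially. So for scalar functions $g$,
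\begin{equation}\label{eq:comm}
\|[\Pi,g]\|_2\le C\|g'\| .
\end{equation}

Let $\epsilon=\operatorname{diag}(1,-1)$ and $K=\Pi\epsilon(1-\Pi)$. Then $Y=KK^*$ has symbol $\Pi(\omega)/\cosh^2\pi\omega$, and \eqref{eq:comm} also holds for $Y$. Put $g=\sin\pi b$. Since $e^{\ii\psi}=\cos\pi b+\ii g\epsilon$, we get
\[
\|\mathsf H-\ii gK\|_2+\|\mathsf H_\psi-\pi bK\|_2\le C\|b'\|,\qquad
\|gK\|_2\le\|\pi bK\|_2=\|b\| .
\]
Up to the allowed error, the first term of \eqref{eq:JH} is thus $\int b^2$.

Both $\mathsf H$ and $gK$ are contractions. So $\tr(\mathsf H^*\mathsf H)^k$ equals $\tr(g^2Y)^k$ up to $k$ times the allowed error. For $k\ge2$, move all factors $g$ to the left. Each of the $O(k^2)$ commutations produces a word containing $[g,Y]$ and a further factor $gY$ or $Yg$. The trace of such a word is $O(\|b'\|\|b\|)$. What remains is
\[
\tr(g^{2k}Y^k)=\iint\Bigl(\frac{\sin^2\pi b(x)}{\cosh^2\pi\omega}\Bigr)^k\frac{d\omega\,dx}{2\pi}.
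\]

Multiply by $-\kappa^{2k}/k$ and sum over $k$. The errors are summable because $\kappa<1$. We conclude with the identity
\[
\int_\RR\log\Bigl(1-\frac{\sin^2\pi a}{\cosh^2\pi\omega}\Bigr)\frac{d\omega}{2\pi}=-a^2\qquad(|a|<1/2),
\]
applied with $\sin\pi a=\kappa\sin\pi b(x)$. This identity follows by differentiating in $a$ and using $\int_\RR\sin y\,(\cosh x+\cos y)^{-1}dx=2y$ for $|y|<\pi$.
\end{proof}

\subsection{The extremal problem}
Let $L\ge1$ and $\tau=\tanh(L/2)$. The points $0$ and $\tau$ of the disc correspond to $0$ and $L$ in the strip.

\begin{Prop}\label{prop:extremal}
\textup{(a)} For $\beta\in\RR$, the function $\theta_\beta=-2\beta\log|1-\tau\zeta|$ satisfies
\[
J(\theta_\beta)=\varphi(\beta)L+O_\beta(\sqrt L).
\]
\textup{(b)} For $0\le\beta\le1/2$ and every real-analytic $\theta$,
\[
J(\theta)+\bigl(2\beta L-\theta(\tau)+\theta(0)\bigr)_+\ \ge\ \varphi(\beta)L-CL^{3/4}.
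\]
\end{Prop}

\begin{proof}
For $\theta_\beta$ one computes
\[
b(x)=\frac{2\beta}\pi\Bigl(\arctan\tanh\frac x2-\arctan\tanh\frac{x-L}2\Bigr).
\]
This differs from $\beta\mathbf 1_{[0,L]}$ by $O_\beta(1)$ in $L^1$ and in $L^\infty$, and $\|b'\|=O_\beta(1)$. So (a) follows from Lemma~\ref{le:trace}. As $J$ is convex, (a) shows that $\varphi$ is convex on $\RR$. Since $\varphi'(0)=0$ and $\varphi'(1/2)=1$, we have $0\le\varphi'\le1$ on $[0,1/2]$.

For (b) we may assume that $\theta$ is even, by convexity. We may also assume $J(\theta)\le L$, and then $E(\theta)\le CL$ by \eqref{eq:JH}. The Cauchy--Riemann equations give
\[
2b(x)=\frac{d}{dx}\,\frac1\pi\int_{-\pi/2}^{\pi/2}\theta(x+\ii y)\,dy .
\]
By the Poincar\'e inequality and the mean value property, the vertical mean on the right differs from the value of $\theta$ on the real axis by $O(\sqrt{E(\theta)})$. Hence
\[
\|b\|^2\le CL,\qquad 2\int_0^Lb=\theta(\tau)-\theta(0)+O(\sqrt L).
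\]

Let $\tilde\theta$ be the average of the translates of $\theta$ along the strip by distances in $[0,\sqrt L]$. By convexity and invariance, $J(\tilde\theta)\le J(\theta)$. The corresponding function $\tilde b$ satisfies
\[
\|\tilde b\|\le\|b\|,\qquad \|\tilde b'\|\le2\|b\|/\sqrt L\le C,\qquad \int_0^L(\tilde b-b)=O(L^{3/4}).
\]
Now Lemma~\ref{le:trace}, with $\varphi$ nonnegative and convex, gives
\[
J(\theta)\ge\int_0^L\varphi(\tilde b)-C\sqrt L
\ge\varphi(\beta)L-\varphi'(\beta)\Bigl(\beta L-\int_0^L\tilde b\Bigr)-C\sqrt L .
\]
This implies (b).
\end{proof}

\section{Asymptotics for a growing number of rows}\label{sec:asym}

In this section we prove Theorem~\ref{thm:matrix}. The function $\Delta(m^{-s}M_{m,n})/(2n\log m)$ is nonnegative, nonincreasing and $1$-Lipschitz in $s$. So we may assume $0<s<1/2$. Put $\beta=1/2-s$.

Let $e_m$ be the minimum of $\cE$ for the outputs $o_j=m^{-s}(c-\sum_{k<j}\xi_k)$, for which $O=m^{-s}M_{m,n}$. By Proposition~\ref{prop:var}, it suffices to show that
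\begin{equation}\label{eq:em}
\varphi(\beta)\log m-C\ \le\ e_m\ \le\ \varphi(\beta)\log m+C\sqrt{\log m}
\end{equation}
for powers of two $m\ge2$.

\subsection{The upper bound}
Take $\tau=1-1/m$, so that $L=\log m+O(1)$. Let $B$ be the $m\times m$ Toeplitz matrix with symbol $e^{\theta_\beta}=|1-\tau\zeta|^{-2\beta}$.

Cosines of principal angles decrease on passing to subspaces, so $J_j(B)\le J(\theta_\beta)$. Since $2\beta<1$, the entries $B_{jj}$ are bounded. Next, $B^{-1}$ is at most the Toeplitz matrix with symbol $e^{-\theta_\beta}$. As $Q^0_{j,z}(B)\ge B\oplus1$, we obtain
\[
\log\frac{\det Q_{j,z}(B)}{\det Q^0_{j,z}(B)}
\le\tr\bigl((B^{-1}\oplus1)q_{j,z}\bigr)
\le C+Cm^{-2s}\int_0^\pi\bigl(x+\tfrac1m\bigr)^{2\beta-2}dx\le C .
\]
The upper bound in \eqref{eq:em} now follows from \eqref{eq:Q0}, \eqref{eq:UV} and Proposition~\ref{prop:extremal}(a).

\subsection{Outputs with a sliding window}
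The outputs that define $e_m$ are not invariant under shifts of the rows. For the lower bound we therefore pass through an auxiliary model.

Let $h\ge1$ be an integer, and put
\[
\tau=1-m^{-h},\qquad\mu=m^{-2sh},
\]
so that $L=h\log m+O(1)$. Take a rectangle with $N$ equal rows, where $N\ge m^h$ is a power of two, and use the outputs
\[
o_j=\mu^{1/2}\,w_j^*\xi,\qquad w_j^*\xi=\sum_{k<j}\tau^{j-1-k}\xi_k .
\]
Denote the matrix and the functional of this model by $O'$ and $\cE'$.

\begin{Lemma}\label{le:window}
If $N$ is large in terms of $m$ and $h$, then $\min\cE'\ge\varphi(\beta)L-CL^{3/4}$.
\end{Lemma}

\begin{proof}
Let $B$ be a minimizer. We may assume $\cE'(B)\le L$, and then $\|B^{-1}\|\le Ne^L$ by \eqref{eq:coercive}. For $\tilde B\in\mathcal B$, let $\mathcal F(\tilde B)$ be the average, over $z$ and over a period of $j$, of
\[
\log\bigl(\det(Q^0_{j,z}(\tilde B)+|o_j|^2)/\det2\tilde B\bigr).
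\]
Here the sum that defines $o_j$ runs over all integers $k<j$.

Take for $\tilde B$ the block diagonal operator whose blocks are copies of $B$. The part of $o_j$ outside the block of $j$ adds at most
\[
\log\bigl(1+Ne^L\tau^{2j-2}/(1-\tau^2)\bigr).
\]
The average of this over $1\le j\le N$ tends to zero as $N\to\infty$. So $\mathcal F(\tilde B)\le\cE'(B)+1$ for large $N$.

Replace $\tilde B$ by its geometric mean with its shift by $N/2$, then do the same with shifts by $N/4,\dots,1$. By Lemma~\ref{le:convex}, $\mathcal F$ does not increase. We end with a Laurent operator, still denoted $\tilde B$, with real-analytic symbol $e^\theta$. Wiener--Hopf factorization gives
\[
\delta_j^*\bigl((\tilde B^{-1})_{\ge j}\bigr)^{-1}\delta_j=e^{\theta(0)},\qquad
w_j^*(\tilde B_{<j})^{-1}w_j=\frac{e^{-\theta(\tau)}}{1-\tau^2}.
\]
The restriction of $Q^0_{j,z}(\tilde B)$ to the coordinates $\xi_k$ with $k<j$ is $2\tilde B_{<j}$. With \eqref{eq:Q0} and \eqref{eq:UV} we find
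\begin{align*}
\mathcal F(\tilde B)&\ge J(\theta)+\log\bigl(1+e^{\theta(0)}\sin^2\pi\alpha\bigr)
+\log\Bigl(1+\frac{\mu\, e^{-\theta(\tau)}}{2(1-\tau^2)}\Bigr)\\
&\ge J(\theta)+\theta(0)_++\bigl(2\beta L-\theta(\tau)\bigr)_+-C .
\end{align*}
Now apply Proposition~\ref{prop:extremal}(b).
\end{proof}

\subsection{Comparison of scales}

\begin{Lemma}\label{le:scales}
We have $\min\cE'\le h(e_m+C)+\log\bigl(4m^2(h+1)\bigr)$.
\end{Lemma}

\begin{proof}
For $0\le k\le h$, divide the rows into consecutive bands of $m^k$ rows, called bands of level $k$. Let $c^{(k)}\in\CC^n$ collect the coordinates $c^S_i$ of Section~\ref{sec:rec} for these bands. Then $c^{(0)}=c$ and $c^{(k+1)}=M^{(k)}c^{(k)}$.

The matrix $M^{(k)}$ is unipotent, with one block for each band of level $k+1$. Given the number $n'$ of points in such a band, its block has the law of $M_{m,n'}$. We fix a large $r$ and let $n\to\infty$. By Proposition~\ref{prop:var},
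\begin{equation}\label{eq:step}
\EE\,\Delta(m^{-s}M^{(k)})\le n(e_m+C)+o(n).
\end{equation}

The vector $w_j$ is the average of the indicator functions of $[j-l,j)\cap[1,N]$, where $l\ge1$ has weight $(1-\tau)\tau^{l-1}$. The mean of $l$ is $m^h$. Split each of these intervals into maximal bands. This gives $w_j=\sum_Sa_S(j)\mathbf 1_S$ with $a_S(j)\ge0$ and
\begin{equation}\label{eq:aS}
\sum_{S\text{ of level }k}a_S(j)\le2m,\qquad
\sum_ja_S(j)\le2m^{k+1}\quad\text{for $S$ of level }k .
\end{equation}
Indeed, a band of level $k<h$ occurs only if one of the two endpoints of the interval lies inside its parent. For level $h$, an interval of length $l$ contains at most $l/m^h$ bands, and a given band lies in at most $l$ such intervals.

Recall that $f_S$ evolves like a single row with inputs $c^S$. So we may define matrices $V_k$ by
\[
|V_kc^{(k)}|^2=\frac1{2m}\sum_{S\text{ of level }k}\ \sum_ia_S(j_i)\,|v_i^*f_S^{i-1}|^2 .
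\]
Put $p=m^k/N$. The term of one band $S$ is given by a strictly lower triangular $n\times n$ matrix whose corners have rank at most $r$. By \eqref{eq:aS}, its entries have second moments at most $4p^2/r$.

Apply Lemma~\ref{le:cut} to this matrix with $w=r/p$, and use $\Delta\le\|\cdot\|_2^2$ on the diagonal blocks. By \eqref{eq:sum}, its expected $\Delta$ is at most $Cpn$. Summing over the $1/p$ bands with \eqref{eq:submod} gives
\begin{equation}\label{eq:Vk}
\EE\,\Delta(V_k)\le Cn .
\end{equation}

By Cauchy--Schwarz, \eqref{eq:aS} and $\mu\le m^{-2sk}$,
\[
|c|^2+|O'c|^2\le4m^2(h+1)\sum_{k=0}^hm^{-2sk}\bigl(|c^{(k)}|^2+|V_kc^{(k)}|^2\bigr).
\]
We add the forms on the right one at a time, in order of $k$. At each step we apply \eqref{eq:submod}, taking for $P$ the last form $m^{-2sk}|c^{(k)}|^2$ already added. This yields
\[
\Delta(O')\le n\log\bigl(4m^2(h+1)\bigr)+\sum_{k<h}\Delta(m^{-s}M^{(k)})+\sum_{k\le h}\Delta(V_k).
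\]
Take expectations and use \eqref{eq:step} and \eqref{eq:Vk}. Apply Proposition~\ref{prop:var} to $O'$, divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Combine Lemmas~\ref{le:window} and~\ref{le:scales}, divide by $h$, and let $h\to\infty$ with $m$ fixed. Since $L/h\to\log m$, we obtain $\varphi(\beta)\log m\le e_m+C$. This is the remaining inequality in \eqref{eq:em}. The theorem follows from Proposition~\ref{prop:var}, because $\varphi(\beta)=2F_\alpha(s)$.
\end{proof}

\end{document}
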